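\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\llangle}{\langle\!\langle}
\newcommand{\rrangle}{\rangle\!\rangle}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Curvature of Sobolev metrics of arbitrary order]{The sign of the curvature of Sobolev metrics of arbitrary order on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

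\begin{document}

\begin{abstract}
Khesin, Lenells, Misio\l ek and Preston proved that the right-invariant $L^2$ and $H^1$ metrics on the diffeomorphism group of a flat torus have, with a few exceptions, sectional curvature of both signs. We prove that both signs occur for every right-invariant Sobolev metric, of any real order $s$, on the diffeomorphism group of any closed manifold of dimension $n\ge2$. Moreover, the curvature takes every real value if and only if $s\le n/2+1$. On the circle we obtain both signs for rotation-invariant metrics with $s\notin[0,1/2]$. At $s=1/2$ there is a new exception: we prove the conjecture of Bauer, Kolev and Preston that the $\dot H^{1/2}$ metric is positively curved, and we deduce that $\Diff(S^1)$ itself has right-invariant metrics of strictly positive curvature.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Arnold \cite{A} computed the curvature of the group of area-preserving diffeomorphisms of the two-torus in order to understand how fast nearby fluid motions separate. The Burgers, Camassa--Holm and EPDiff equations are geodesic equations as well, now on the full group $\Diff(M)$. For each of them the sign of the sectional curvature decides whether neighboring geodesics begin to focus or to spread.

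Throughout the paper $M$ is a closed connected manifold of dimension $n$. A right-invariant metric on $\Diff(M)$ is specified by an inner product
\begin{equation}\label{metric}
\llangle u,v\rrangle=(Au,v)
\end{equation}
on vector fields. We call it a \emph{Sobolev metric of order} $s\in\R$ if the inertia operator $A$ is a real, symmetric, positive definite, elliptic classical pseudodifferential operator of order $2s$. Its principal symbol need not be scalar. The usual example is $A=(1+\Delta)^s$ on a Riemannian manifold. We also consider the $a$-$b$-$c$ metrics
\begin{equation}\label{abc}
\llangle u,u\rrangle=\int_M\big(a|u|^2+b|\delta u^\flat|^2+c|du^\flat|^2\big)\,d\mathrm{vol},
\qquad a,b,c\ge0,
\end{equation}
which for $n\ge2$ fail to be elliptic when exactly one of $b,c$ is zero.

Khesin, Lenells, Misio\l ek and Preston \cite{KLMP} showed that for most values of the parameters the curvature of \eqref{abc} has both signs if $M$ is a circle or a flat torus. Their examples are trigonometric polynomials, and so are tied to these manifolds and to these operators.

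Our main result, Theorem \ref{main}, settles the question in all dimensions $n\ge2$. For every $M$ and every Sobolev metric of any real order $s$, the sectional curvature of $\Diff(M)$ has both signs. It takes all real values when $s\le n/2+1$, and this range is optimal. The curvature of every nondegenerate metric \eqref{abc}, elliptic or not, also takes all real values (Theorem \ref{abcthm}).

The circle is different, since its $L^2$ metric is nonnegatively curved. We show that a rotation-invariant Sobolev metric on $\Diff(S^1)$ has curvature of both signs if $s<0$ or $s>1/2$ (Theorem \ref{circle}). The second inequality, like the first, has to be strict. Theorem \ref{positive} shows that the $\dot H^{1/2}$ metric on $\Diff(S^1)/S^1$ has positive curvature, as conjectured in \cite{BKP}, and gives metrics of order $1/2$ with positive curvature on the whole group. We do not determine the sign on the circle for $0<s<1/2$; see Remark \ref{open}.

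The method is to regard the curvature of the plane spanned by $u$ and $v$ as a quadratic form in $v$. This form is given by a pseudodifferential operator, and we construct fields $u$ for which its symbol has a prescribed sign. For $s\le1$ the construction is local. For $s>1$ we use a global fact: on a closed manifold no flow can expand all short waves at once.

\section{Preliminaries: metrics and curvature formulas}\label{prelim}

\subsection{Inertia operators and short waves}
A \emph{momentum} is a smooth one-form density $m$, and $(m,v)=\int_Mm(v)$ is its pairing with a vector field. The operator $A$ maps vector fields bijectively onto momenta. We write $\Lie_uv=[u,v]$ and $(\Lie_um,v)=-(m,[u,v])$, so that in coordinates
\begin{equation}\label{Lie}
(\Lie_um)_i=\partial_j(u^jm_i)+m_j\partial_iu^j .
\end{equation}
Set $\ad^*_uv=A^{-1}\Lie_uAv$. Arnold's formula \cite{A} for $S(u,v)=\llangle R(u,v)v,u\rrangle$ is
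\begin{equation}\label{arnold}
\begin{split}
S(u,v)={}&\tfrac14\|\ad^*_uv+\ad^*_vu\|^2-\llangle\ad^*_uu,\ad^*_vv\rrangle\\
&-\tfrac34\|[u,v]\|^2+\tfrac12\llangle[u,v],\ad^*_uv-\ad^*_vu\rrangle ,
\end{split}
\end{equation}
where $\|\cdot\|$ is the norm of \eqref{metric}. The sectional curvature
\[
K(u,v)=\frac{S(u,v)}{\|u\|^2\|v\|^2-\llangle u,v\rrangle^2}
\]
has the sign of $S$, and $|K|\ge|S|/(\|u\|^2\|v\|^2)$. Any two planes lie in a connected finite-dimensional Grassmannian. Hence $K$ takes every real value as soon as it is unbounded above and below.

For a Sobolev metric, $A^{-1}$ is a classical pseudodifferential operator of order $-2s$. In a chart, the principal symbol $\alpha(x,\xi)$ of $A$ is a positive definite Hermitian matrix, homogeneous of degree $2s$ in $\xi$, with $\alpha(x,-\xi)=\overline{\alpha(x,\xi)}$. We put $\beta=\re\alpha$. For a matrix $\phi$ and a real vector $e$ we write $\phi[e]=e^T\phi e$; thus $\alpha[e]=\beta[e]$.

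We use two standard properties of a classical operator $T$ of order $r$ with principal symbol $t$; see \cite{H,T}. First, if $f$ is compactly supported in a chart and $\xi\neq0$, then as $\lambda\to\infty$
\begin{equation}\label{wkb}
T(e^{i\lambda\xi\cdot x}f)=\lambda^re^{i\lambda\xi\cdot x}\big(t(x,\xi)f+O(\lambda^{-1})\big)+O(\lambda^{-\infty}).
\end{equation}
The remainders are measured in $C^\infty$, uniformly for $f$ in bounded sets. The amplitude is supported in the chart and has a full expansion in powers of $\lambda^{-1}$. In particular, if $T$ is real and symmetric and $v=\sqrt2\,\chi(x)\cos(\lambda\xi\cdot x)\,e$, then
\begin{equation}\label{test}
\lambda^{-r}(Tv,v)\longrightarrow\int\chi^2\,t(x,\xi)[e]\,dx .
\end{equation}
Second, if $r=\ell-n$ with $0<\ell<n$, then the kernel of $T$, which is smooth off the diagonal, satisfies
\begin{equation}\label{kernel}
k(x,0)=k_0(x)+o(|x|^{-\ell})\qquad\text{as }x\to0.
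\end{equation}
Here $k_0$ is the inverse Fourier transform of $t(0,\cdot)$, a function homogeneous of degree $-\ell$.

\subsection{The curvature operator and its symbol}
Let $A_u=\Lie_uA-A\Lie_u$ be the Lie derivative of $A$, and let $A_{uu}=(A_u)_u$. Both are symmetric operators of order $2s$, and
\begin{equation}\label{Au}
(A_uv,v)=-2\llangle[u,v],v\rrangle,\qquad (A_{uu}v,v)=-2(A_uv,[u,v]).
\end{equation}

\begin{lemma}\label{formula}
Let $m=Au$ and $w=A^{-1}\Lie_um$. Then
\begin{equation}\label{S}
S(u,v)=\tfrac14\|A^{-1}(A_uv+\Lie_vm)\|^2+\tfrac12\big((A_w-A_{uu})v,v\big).
\end{equation}
\end{lemma}

\begin{proof}
Substitute $\ad^*_uv=[u,v]+A^{-1}A_uv$ and $\ad_v^*u=A^{-1}\Lie_vm$ in \eqref{arnold}. This gives
\[
S(u,v)=\tfrac14\|A^{-1}(A_uv+\Lie_vm)\|^2+(A_uv,[u,v])-\llangle w,\ad^*_vv\rrangle .
\]
Since $\llangle w,\ad^*_vv\rrangle=\llangle[w,v],v\rrangle$, the claim follows from \eqref{Au}.
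\end{proof}

In a chart let $\partial u$ denote the matrix $(\partial_ju^i)$. By \eqref{Lie} and the formula for the symbol of a commutator, the principal symbol of $A_u$ is
\begin{equation}\label{alphau}
\alpha_u=u\cdot\partial_x\alpha+(\partial u)\star\alpha,
\end{equation}
where, for a real matrix $B$,
\[
B\star\alpha=(\tr B)\alpha+B^T\alpha+\alpha B-(B^T\xi)\cdot\partial_\xi\alpha .
\]
The same formulas define $\beta_u=\re\alpha_u$ and $B\star\beta$. By Euler's identity,
\begin{equation}\label{eigen}
(B\star\beta)(\xi)[e]=(\tr B+2\nu-2s\nu')\,\beta(\xi)[e]
\quad\text{if }Be=\nu e,\ B^T\xi=\nu'\xi .
\end{equation}
The operator $J_u=\frac14A_uA^{-1}A_u+\frac12(A_w-A_{uu})$ has order $2s$ and principal symbol
\[
\rho_u=\tfrac14\alpha_u\alpha^{-1}\alpha_u+\tfrac12(\alpha_w-\alpha_{uu}).
\]
Applying \eqref{alphau} twice, we obtain the pointwise estimate
\begin{equation}\label{rho}
\rho_u=\tfrac12\big(\partial w-(u\cdot\partial)\partial u\big)\star\alpha+O\big(|w|+|u|^2+|\partial u|^2\big),
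\end{equation}
uniformly for $|\xi|=1$ and $x$ in a compact part of the chart.

\begin{lemma}\label{symbol}
Fix a vector field $u\neq0$, and let $m=Au$.
\begin{enumerate}
\item Suppose that $s>1/2$, or that $s=1/2$ and $m(x)=0$. Then for all nonzero $\xi$ and $e$ the number $\rho_u(x,\xi)[e]/\beta(x,\xi)[e]$ is a limit of quotients $S(u,v)/\|v\|^2$.
\item If $s<1/2$, then $\sup_vS(u,v)/\|v\|^2=+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{S},
\begin{equation}\label{split}
S(u,v)=(J_uv,v)+\tfrac12(\Lie_vm,A^{-1}A_uv)+\tfrac14(\Lie_vm,A^{-1}\Lie_vm).
\end{equation}
The first order operator $v\mapsto\Lie_vm$ has principal symbol $i(m\xi^T+\xi m^T)$. So the three quadratic forms have orders $2s$, $1$ and $2-2s$, and the principal symbols of the last two vanish where $m$ does. For (1), apply \eqref{test} and then let $\chi$ concentrate at $x$. For (2), the last form has the highest order, and its symbol is nonnegative. That symbol is positive on $e$ at $(x,\xi)$ if $\xi=m(x)$ and $\xi(e)\ne0$, so \eqref{test} gives the claim.
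\end{proof}

\begin{lemma}\label{rankone}
Let $n\ge2$ and let $B=h\zeta^T$, where $h$ is a nonzero vector and $\zeta$ a nonzero covector. At any point of the chart,
\[
\frac{(B\star\beta)(\xi)[e]}{\beta(\xi)[e]}=
\begin{cases}(1-2s)\,\zeta(h)&\text{if }\xi=\zeta\text{ and }\zeta(e)=0,\\
3\,\zeta(h)&\text{if }\xi(h)=0\text{ and }e=h.\end{cases}
\]
Moreover $B\star\beta$ does not vanish identically in $\xi$, even if $\zeta(h)=0$.
\end{lemma}

\begin{proof}
The two values come from \eqref{eigen}. If $\zeta(h)=0$, then $(B\star\beta)(\zeta)[e]=2\zeta(e)\,h^T\beta(\zeta)e$ is a product of two nonzero linear functions of $e$.
\end{proof}

\section{The sign of the curvature: earlier work}

The results closest to ours are those of \cite[Sections 6 and 7]{KLMP}. They give both signs for \eqref{abc} on $\Diff(S^1)$ when $a,b>0$. On the flat torus $\mathbb T^n$ with $n\ge2$ they give both signs when at least two parameters are nonzero, and also when $b=c=0$. Two exceptions are recorded there. The $L^2$ metric on $\Diff(S^1)$ has $S(u,v)=\int(uv_x-vu_x)^2dx\ge0$. The metric with $a=c=0$ descends to a metric of constant positive curvature on the space of densities, which for the circle is due to Lenells \cite{L}.

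Curvature formulas on general manifolds were obtained by Michor and Mumford \cite{MM} for the $L^2$ metric, by Micheli, Michor and Mumford \cite{MMM} in terms of the cometric, and by Gallou\"et and Vialard \cite{GV} for the $H^{\diver}$ metric, in which $c=0$. The survey \cite{BBM} notes the absence of curvature results for general Sobolev metrics, and we know of no later theorem on their sign. On the group of exact volumorphisms of $\mathbb T^2$, Washabaugh \cite{Wa} showed that the curvature of the $\dot H^{-1/2}$ metric is unbounded in both directions.

The $\dot H^{1/2}$ metric on $\Diff(S^1)/S^1$ is K\"ahler, and formulas for its curvature go back to Bowick and Rajeev \cite{BR} and to Kirillov and Yur'ev \cite{KY}; see also \cite{GL}. Bauer, Kolev and Preston \cite{BKP} proved that a nondegenerate version on $\Diff(S^1)$, the $\mu H^{1/2}$ metric, has curvature of both signs. They conjectured that the $\dot H^{1/2}$ curvature is positive.

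Testing the curvature on short waves is an idea from ideal hydrodynamics. Rouchon \cite{R} used small-scale perturbations to find negative curvature on the volumorphism group, and Preston \cite{P} used the WKB method to locate conjugate points. The threshold $s=1/2$ in Lemma \ref{symbol} is familiar from the Fredholm theory of Misio\l ek and Preston \cite{MP}.

Finally, we will quote the following result of Bauer, Bruveris, Cismas, Escher and Kolev \cite{BBCEK}, in the form given in \cite[Theorem 2.8]{BM}.

\begin{theorem}\label{strong}
A Sobolev metric of order $s>n/2+1$ extends to a smooth strong Riemannian metric on the Hilbert manifold $\Diff^s(M)$ of $H^s$ diffeomorphisms.
\end{theorem}

The curvature tensor of such a metric is a bounded multilinear form on $H^s$. Hence $K$ is bounded for $s>n/2+1$. This is the only use we make of Theorem \ref{strong}.

\section{The sign of the curvature: the circle}

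Let $S^1=\R/2\pi\Z$ with the measure $dx/2\pi$, and write $u=\sum u_ke_k$ with $e_k=e^{ikx}$. A rotation-invariant Sobolev metric has the form
\begin{equation}\label{multiplier}
\llangle u,v\rrangle=\sum_{k\in\Z}a_ku_kv_{-k},\qquad a_k=a_{-k}>0,\qquad a_k\sim C|k|^{2s}.
\end{equation}
In this case $\Lie_um=um_x+2u_xm$. For the constant field $e_0$ we have $A_{e_0}=0$ and $w=0$, so Lemma \ref{formula} gives
\begin{equation}\label{killing}
S(e_0,v)=a_0^2\,\|A^{-1}v_x\|^2 .
\end{equation}
For $u=\cos kx$ and $v=\sin kx$ we have $[u,v]=k$ and
\begin{gather*}
\ad^*_uv+\ad^*_vu=\frac{3ka_k}{a_{2k}}\cos2kx,\qquad
\ad^*_uv-\ad^*_vu=-\frac{ka_k}{a_0},\\
\ad^*_vv=-\ad^*_uu=\frac{3ka_k}{2a_{2k}}\sin2kx .
\end{gather*}
Therefore \eqref{arnold} gives
\begin{equation}\label{cossin}
S(\cos kx,\sin kx)=\frac{k^2}4\Big(\frac{9a_k^2}{a_{2k}}-2a_k-3a_0\Big).
\end{equation}

\subsection{Orders $s<0$ and $s>1/2$: both signs}

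\begin{theorem}\label{circle}
A rotation-invariant Sobolev metric on $\Diff(S^1)$ of order $s\notin[0,1/2]$ has sectional curvature of both signs.
\end{theorem}

\begin{proof}
Positive values come from \eqref{killing}. As $k\to\infty$, the bracket in \eqref{cossin} tends to $-3a_0$ if $s<0$, and it is asymptotic to $-\frac78a_k$ if $s=3/2$. This settles these two cases.

Now let $s>1/2$ and $s\ne3/2$. Here $\alpha_u=(3-2s)u_x\alpha$, and so
\[
\rho_u/\alpha=(\tfrac32-s)\big(w_x-uu_{xx}-(\tfrac32-s)u_x^2\big).
\]
Take $u=t+\cos x$ with $t\in\R$. Up to terms independent of $t$ we have $w=-t(1+2a_0/a_1)\sin x$, and hence
\[
\rho_u/\alpha=-(3-2s)\,\frac{a_0}{a_1}\,t\cos x+(\text{a function independent of }t).
\]
For large $t$ this is negative somewhere, and Lemma \ref{symbol} applies.
\end{proof}

\subsection{Order $s=1/2$: positive curvature}\label{half}
Consider \eqref{multiplier} with
\begin{equation}\label{epsmetric}
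a_0=\eps>0,\qquad a_k=|k|\quad(k\neq0).
\end{equation}
The case $\eps=1$ is the $\mu H^{1/2}$ metric of \cite{BKP}. For every $\eps$, dividing by the rotations is a Riemannian submersion onto $\Diff(S^1)/S^1$ with the $\dot H^{1/2}$ metric. The horizontal vectors are the fields of mean zero. For two such real fields $u,v$ put
\[
\omega_{j,k}=u_jv_{-k}-v_ju_{-k}\quad(j,k\ge1),\qquad
\Omega=-2i\sum_{k\ge1}k\,\omega_{k,k}.
\]
The real number $\Omega$ is the mean value of $[u,v]$.

\begin{lemma}\label{halfformula}
The non-normalized curvature of the $\dot H^{1/2}$ metric is
\begin{equation}\label{S0}
S^0(u,v)=\sum_{p\ge0}(2-\delta_{p0})\sum_{k,l\ge1}Q_p(k,l)\,\omega_{k+p,k}\,\overline{\omega_{l+p,l}},
\end{equation}
where
\begin{equation}\label{Q}
Q_p(k,l)=\frac{k^2l^2}{k+l+p}+(k+l+2p)\min(k,l)^2 .
\end{equation}
On fields of mean zero, the curvature of \eqref{epsmetric} is $S=S^0-\frac34\eps\Omega^2$.
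\end{lemma}

\begin{proof}
The last assertion is O'Neill's formula, because the vertical part of $[u,v]$ is $\Omega e_0$. In particular $S^0$ is the limit of $S$ as $\eps\to0$.

We extend all tensors complex linearly. On right-invariant fields the Levi-Civita connection is $\nabla_uv=\frac12([u,v]+\ad^*_uv+\ad^*_vu)$. Thus $\nabla_{e_j}e_k=i\gamma(j,k)e_{j+k}$, where
\[
2\gamma(j,k)=k-j+\frac{(2j+k)a_k+(j+2k)a_j}{a_{j+k}} .
\]
For \eqref{epsmetric} we find $\gamma(-j,-k)=-\gamma(j,k)$, $\gamma(0,k)=k+\eps\sgn k$, and, for $j>0$,
\begin{equation}\label{gamma}
\gamma(j,k)=\begin{cases}
k(2j+k)/(j+k)&k>0,\\
\eps&k=0,\\
0&-j<k<0,\\
-j&k=-j,\\
k-j&k<-j.
\end{cases}
\end{equation}
Since $[e_j,e_k]=i(k-j)e_{j+k}$, we have $R(e_j,e_k)e_l=r(j,k,l)e_{j+k+l}$ with
\begin{equation}\label{r}
r(j,k,l)=\gamma(j,l)\gamma(k,j+l)-\gamma(k,l)\gamma(j,k+l)+(k-j)\gamma(j+k,l).
\end{equation}
Let $R^0$ be the limit as $\eps\to0$ of $\llangle R(\cdot,\cdot)\cdot,\cdot\rrangle$ on fields of mean zero. It has the symmetries of a curvature tensor, and $S^0(u,v)=R^0(u,v,v,u)$.

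At $\eps=0$ we have $\gamma(j,l)=0$ whenever $l=0$ or $l(j+l)<0$. Hence each term of \eqref{r} vanishes if $l$ and $j+k+l$ have opposite signs. In other words, $R^0$ vanishes when its last two indices have the same sign. By symmetry this also holds for the first two. Expanding $R^0(u,v,v,u)$, we are left with the components
\[
Q_p(k,l)=R^0(e_{k+p},e_{-k},e_l,e_{-l-p}),
\]
and the terms with $p<0$ are the complex conjugates of those with $p>0$. This gives \eqref{S0}.

The numbers $Q_p(k,l)$ are real, hence symmetric in $k,l$, so we may assume $l\le k$. Then the middle term of $r(k+p,-k,l)$ vanishes at $\eps=0$, and \eqref{gamma} yields
\[
Q_p(k,l)=\frac{l(l+p)(2k+l+2p)(2k+l+p)}{k+l+p}-l(2k+p)(l+2p).
\]
Put $\sigma=k+l+p$. The identities
\[
(2k+l+2p)(2k+l+p)=\sigma(3k+l+2p)+k(k+p),\qquad (k+p)(l+p)=p\sigma+kl
\]
reduce this to $k^2l^2/\sigma+l^2(k+l+2p)$, which is \eqref{Q}.
\end{proof}

\begin{theorem}\label{positive}
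The $\dot H^{1/2}$ metric on $\Diff(S^1)/S^1$ has strictly positive sectional curvature. So does the right-invariant metric \eqref{epsmetric} on $\Diff(S^1)$ for $0<\eps\le1/3$.
\end{theorem}

\begin{proof}
Write
\[
Q_p(k,l)=\frac{k^2l^2}{k+l+p}+2p\min(k,l)^2+kl\min(k,l)+\min(k,l)^3 .
\]
All four kernels are positive semidefinite, because
\[
\frac1{k+l+p}=\int_0^1t^kt^l\,t^{p-1}dt,\qquad
\min(k,l)^q=\sum_{j\ge1}\big(j^q-(j-1)^q\big)\mathbf 1_{k\ge j}\mathbf 1_{l\ge j}.
\]
From the third kernel we keep only the term $p=0$, $j=1$, which equals $|\sum k\omega_{k,k}|^2=\Omega^2/4$. Together with the fourth kernel this gives
\[
S^0(u,v)\ge\tfrac14\Omega^2+\sum_{p\ge0}\sum_{j\ge1}\Big|\sum_{k\ge j}\omega_{k+p,k}\Big|^2 .
\]
Suppose that the double sum vanishes. Since $\omega_{k,j}=-\overline{\omega_{j,k}}$, we then have $u_j\overline{v_k}=v_j\overline{u_k}$ for all $j,k\ge1$. If $u_k\neq0$, this says that $v_j=cu_j$ for all $j\ge1$ with $c=\overline{v_k}/\overline{u_k}$, and the case $j=k$ shows that $c$ is real. Consequently
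\[
S^0(u,v)>\tfrac14\Omega^2
\]
whenever $u$ and $v$ are linearly independent. This proves the first assertion. By Lemma \ref{halfformula} it also gives $S(u,v)>0$ for such fields when $\eps\le1/3$.

An arbitrary plane is spanned by $u+te_0$ and $v\ne0$, where $u$ and $v$ have mean zero. By \eqref{r},
\[
r(0,k,l)=\eps\,\gamma(k,l)\big(\sgn l-\sgn(k+l)\big),
\]
and by \eqref{gamma} this is zero if $l\ne0$ and $k+l\neq0$. Hence $\llangle R(e_0,v)v,u\rrangle=0$. Using \eqref{killing} we obtain
\[
S(u+te_0,v)=S(u,v)+t^2\eps^2\|v\|^2>0.\qedhere
\]
\end{proof}

The metrics \eqref{epsmetric} are analogues of the Berger metrics on $SU(2)$, which by Wallach's theorem \cite{W} is the only finite-dimensional simply connected group with an invariant metric of positive curvature. Some restriction on $\eps$ is necessary, since \eqref{cossin} gives $S(\cos x,\sin x)=(5-6\eps)/8$.

\begin{remark}\label{open}
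The $L^2$ metric and Theorem \ref{positive} show that Theorem \ref{circle} fails at both ends of the interval $[0,1/2]$. We have not been able to decide what happens inside it. In particular, we expect but cannot prove that $(1-\partial_x^2)^s$ defines a nonnegatively curved metric on $\Diff(S^1)$ for $0<s\le1/2$.
\end{remark}

\section{The sign of the curvature: dimension two and higher}

From now on $n\ge2$. In this case there are no exceptions.

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\ge2$, and equip $\Diff(M)$ with a right-invariant Sobolev metric of any order $s\in\R$. Then the sectional curvature has both signs. It takes every real value if $s\le n/2+1$, and it is bounded if $s>n/2+1$.
\end{theorem}

Boundedness was noted after Theorem \ref{strong}. The other assertions are proved in Propositions \ref{low}, \ref{one}, \ref{high} and \ref{unbounded}.

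\subsection{Orders $s<1$: plane waves}
A tubular neighborhood of a small circle in $M$ is a product $D^{n-1}\times S^1$. We use it as a chart, with coordinates $x'=(x^1,\dots,x^{n-1})$ and a periodic coordinate $x^n$. Let $\Gamma=\{x'=0\}$ be the core circle, and put
\[
\zeta=dx^1,\qquad e=\partial_n,\qquad\text{so that }\zeta(e)=0.
\]
For each $x$, let $\cA_x$ act on vector-valued trigonometric polynomials in $t$ of mean zero by multiplying the coefficient of $e^{ikt}$ by $\alpha(x,k\zeta)$. Given a real covector-valued trigonometric polynomial $\mu(t)$ of mean zero, define
\begin{equation}\label{profile}
\begin{gathered}
U=\cA_x^{-1}\mu,\qquad F=(U^1\mu)'+\mu(U')\,\zeta,\qquad W=\cA_x^{-1}F,\\
h=W'(0)-U^1(0)\,U''(0).
\end{gathered}
\end{equation}
These objects depend on $x$, and primes on them denote derivatives in $t$. The mean of $F$ is zero because $\cA_x$ is symmetric and commutes with $d/dt$.

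\begin{lemma}\label{planewave}
Let $s<1$, let $\chi(x')$ be a cutoff equal to $1$ near $\Gamma$, and set
\[
m_\lambda=\lambda^{2s-1}\chi(x')\,\mu(\lambda x^1),\qquad u_\lambda=A^{-1}m_\lambda .
\]
Then $\|u_\lambda\|\to0$ as $\lambda\to\infty$. Moreover $\rho_{u_\lambda}\to\frac12(h\zeta^T)\star\alpha$ uniformly for $|\xi|=1$ over the set of those $x\in\Gamma$ at which $U'(0)=0$.
\end{lemma}

\begin{proof}
Let subscripts $k$ denote Fourier coefficients in $t$. By \eqref{wkb} and \eqref{Lie} we have, modulo $O(\lambda^{-\infty})$, the finite sums
\begin{align*}
u_\lambda&=\lambda^{-1}\sum_{k\ne0}e^{ik\lambda x^1}\big(\chi U_k+O(\lambda^{-1})\big),\\
\Lie_{u_\lambda}m_\lambda&=\lambda^{2s-1}\sum_ke^{ik\lambda x^1}\big(\chi^2F_k+O(\lambda^{-1})\big).
\end{align*}
In particular $\|u_\lambda\|^2=(m_\lambda,u_\lambda)=O(\lambda^{2s-2})$. Since $F_0=0$, the term $k=0$ in the second line is $O(\lambda^{2s-2})$ in $C^\infty$. Therefore
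\[
w_\lambda=A^{-1}\Lie_{u_\lambda}m_\lambda=\lambda^{-1}\sum_{k\neq0}e^{ik\lambda x^1}\big(\chi^2W_k+O(\lambda^{-1})\big)+O(\lambda^{2s-2}).
\]
On $\Gamma$ it follows that $u_\lambda\to0$, $w_\lambda\to0$, $\partial u_\lambda\to U'(0)\zeta^T$ and
\[
\partial w_\lambda-(u_\lambda\cdot\partial)\partial u_\lambda\to h\zeta^T .
\]
Now apply \eqref{rho}.
\end{proof}

\begin{proposition}\label{low}
If $s<1$, then $K$ is unbounded above and below.
\end{proposition}

\begin{proof}
Since $\|u_\lambda\|\to0$, it suffices to find, for all large $\lambda$, fields $v$ such that $S(u_\lambda,v)/\|v\|^2$ has the desired sign and stays away from zero. In computing the profiles we abbreviate $\alpha=\alpha(x,\zeta)$ and $\beta=\beta(x,\zeta)$.

\smallskip\noindent\emph{Case $1/2<s<1$.}
Fix $x\in\Gamma$ and choose $\mu$ so that $U=e\cos t$ at $x$. Then $U'(0)=0$, $U^1=0$ and $F=-\frac12\beta[e]\sin(2t)\,\zeta$. Hence
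\[
h=-4^{-s}\beta[e]\re(\alpha^{-1}\zeta),\qquad \zeta(h)<0 .
\]
The two values in Lemma \ref{rankone} have opposite signs, and Lemmas \ref{planewave} and \ref{symbol}(1) finish this case.

\smallskip\noindent\emph{Case $s=1/2$.}
Fix $x\in\Gamma$. Now $\cA_x$ acts as $-i\alpha\,d/dt$ on positive frequencies and as $i\bar\alpha\,d/dt$ on negative ones. Choose $\mu$ so that at $x$
\[
U=(G+\bar G)\,e+\eps(\Phi+\bar\Phi)\,\partial_1,\qquad
G=e^{it}-\tfrac12e^{2it},\quad\Phi=4e^{3it}-3e^{4it},
\]
where $\eps\in\R$. We have $G'(0)=\Phi'(0)=0$ and $G''(0)=\Phi(0)=1$. Thus $U'(0)=0$ and $\mu(0)=0$. In particular $m_\lambda(x)=0$, so Lemma \ref{symbol}(1) applies at $x$.

Expand $h=h_0+\eps h_1+\eps^2h_2$. For $\eps=0$ we have $U^1=0$ and $F=-i\beta[e](G'^2-\bar G'^2)\zeta$. Hence $W'=2\beta[e]\re(G'^2\alpha^{-1}\zeta)$, and $h_0=0$.

The terms of $F$ that are linear in $\eps$ and contain $\Phi$ have only positive frequencies. At $t=0$ their sum is $\eps\,\Phi(0)\mu_0'(0)=-i\eps(\alpha-\bar\alpha)e$, where $\mu_0=(-i\alpha G'+i\bar\alpha\bar G')e$. So they contribute $\eps\alpha^{-1}(\alpha-\bar\alpha)e$ to $W'(0)$. The corresponding part of $U^1(0)U''(0)$ is $2\eps e$. Adding the complex conjugate terms, we get
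\[
h_1=2\re\big(\alpha^{-1}(\alpha-\bar\alpha)e-2e\big)=-4\re(\alpha^{-1})\,\beta e\neq0 .
\]
By Lemma \ref{rankone} there are $\xi,e'$ with $((h_1\zeta^T)\star\beta)(x,\xi)[e']\ne0$. Small $\eps$ of either sign now give the two signs.

\smallskip\noindent\emph{Case $s<1/2$.}
By Lemma \ref{symbol}(2), only negative curvature is needed. Take $\mu=\psi\zeta$, where
\[
f=\sum_{k\ge1}c_k\cos kt,\qquad\psi=\sum_{k\ge1}k^{2s}c_k\cos kt,\qquad\sum_{k\geq1}kc_k=0 .
\]
Then $U=\sum c_k\re(e^{ikt}\alpha^{-1}\zeta)$, so $U'(0)=0$ at every point of $\Gamma$. With $q(x)=\zeta^T\alpha^{-1}\zeta>0$ we have $U^1=qf$ and $F=q(f\psi'+2f'\psi)\zeta$. It follows that $\zeta(h)=q^2E$, where $E=\sum c_jc_kE_{j,k}$ and
\[
E_{j,k}=k^2-\frac{k^{2s}}2\Big((2j+k)(j+k)^{1-2s}+(2j-k)\sgn(j-k)|j-k|^{1-2s}\Big).
\]
These coefficients are homogeneous of degree two in $(j,k)$. As $k\to\infty$ they satisfy $E_{1,k}=O(1)$ and $E_{k,1}\sim-2k^{2-2s}$. Fix $\theta$ with $\theta(2^{1-2s}-1)>1$ and let
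\[
f=\cos t-\frac{1+\theta}N\cos Nt+\frac\theta{2N}\cos2Nt .
\]
Then $\sum kc_k=0$ and
\[
E=-2\big(\theta(2^{1-2s}-1)-1\big)N^{1-2s}+o(N^{1-2s}).
\]
Fix $N$ so large that $E<0$. By Lemmas \ref{planewave} and \ref{rankone}, uniformly on $\Gamma$,
\begin{equation}\label{negGamma}
\frac{\rho_{u_\lambda}(x,\zeta)[e]}{\beta(x,\zeta)[e]}\longrightarrow\tfrac12(1-2s)\,q^2E<0 .
\end{equation}

Finally let $v=\chi_1(x')\cos(\lambda_1x^1)\,e$. Neither $v$ nor $m_\lambda$ depends on $x^n$, and $m_\lambda(e)=0$. Hence $\Lie_vm_\lambda=0$ by \eqref{Lie}, and \eqref{split} reduces to $S(u_\lambda,v)=(J_{u_\lambda}v,v)$. For fixed large $\lambda$, let $\lambda_1\to\infty$ and then let $\chi_1$ concentrate at $x'=0$. By \eqref{test}, $S(u_\lambda,v)/\|v\|^2$ tends to a weighted average over $\Gamma$ of the left side of \eqref{negGamma}.
\end{proof}

\subsection{Order $s=1$: the EPDiff equation}
For $s\ge1$ the non-oscillating part of $w_\lambda$ no longer tends to zero, and we use it as the main term. Fix a coordinate ball, and constant $\xi\neq0$ and $e\ne0$ in it. Define a first order differential operator from vector fields to functions by
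\[
Py(x)=\tfrac12\beta_y(x,\xi)[e].
\]
Its principal part is $\tau(\partial y)$, where $\tau(B)=\frac12(B\star\beta)(x,\xi)[e]$. For a test function $f$ in the ball, $P^*f$ is the momentum defined by $(P^*f,y)=\int f\,Py\,dx$.

Let $P'$ and $\tau'$ correspond to a second pair $\xi',e'$. For a covector $\zeta$, let $\tau\zeta$ denote the covector $h\mapsto\tau(h\zeta^T)$. Then $T=P'A^{-1}P^*$ is a real classical operator of order $2-2s$ with principal symbol
\begin{equation}\label{t}
t(x,\zeta)=(\tau'\zeta)^T\alpha(x,\zeta)^{-1}(\tau\zeta).
\end{equation}
All cutoffs $\chi$ below are real and supported in a fixed compact part of the ball.

\begin{lemma}\label{meanfield}
Let $s\ge1$, $u_\lambda=\sqrt2\,\lambda^{-s}\chi\cos(\lambda\xi\cdot x)\,e$ and $y=A^{-1}P^*(\chi^2)$. Then $\|u_\lambda\|^2\to\int\chi^2\beta(x,\xi)[e]\,dx$. On the unit cosphere bundle of $M$,
\[
\rho_{u_\lambda}=-\tfrac12\alpha_y+O(\lambda^{2-2s}\chi^2)+o(1)\qquad\text{as }\lambda\to\infty,
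\]
and the constant in the $O$-term does not depend on $\chi$.
\end{lemma}

\begin{proof}
The first claim is \eqref{test}. By \eqref{wkb} and \eqref{Lie},
\[
\Lie_{u_\lambda}Au_\lambda=\lambda f_1+f_0+O(\lambda^{-1})
+\lambda\sum_\pm e^{\pm2i\lambda\xi\cdot x}\big(\chi^2f_\pm+O(\lambda^{-1})\big),
\]
with smooth $f_0,f_1,f_\pm$, where $f_\pm$ do not depend on $\chi$. For any vector field $z$, formulas \eqref{Au} and \eqref{test} give
\[
(\Lie_{u_\lambda}Au_\lambda,z)=-\tfrac12(A_zu_\lambda,u_\lambda)\longrightarrow-\int\chi^2Pz\,dx .
\]
Hence $f_1=0$ and $f_0=-P^*(\chi^2)$. Applying $A^{-1}$, we obtain
\[
w_\lambda=-y+O(\lambda^{-1})+\lambda^{1-2s}\sum_\pm e^{\pm2i\lambda\xi\cdot x}\big(\chi^2\alpha(x,\pm2\xi)^{-1}f_\pm+O(\lambda^{-1})\big).
\]
So the $1$-jet of $w_\lambda+y$ is $O(\lambda^{2-2s}\chi^2)+o(1)$. The same bound holds for $|u_\lambda||\partial^2u_\lambda|+|\partial u_\lambda|^2+|u_\lambda|^2$, which controls $\rho_{u_\lambda}-\frac12\alpha_{w_\lambda}$.
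\end{proof}

\begin{proposition}\label{one}
If $s=1$, then $K$ is unbounded above and below.
\end{proposition}

\begin{proof}
We first show that $P$ and $P'$ can be chosen so that $t(0,\zeta)$ is not constant in $\zeta$. Suppose otherwise, and let $\mathcal T$ be the linear span of all the functionals $\tau$ at $x=0$. By bilinearity, $(\tau\zeta)^T\alpha(0,\zeta)^{-1}(\tau\zeta)$ is independent of $\zeta$ for each $\tau\in\mathcal T$. Thus $\tau\mapsto\tau\zeta$ is injective for any fixed $\zeta\ne0$, and $\dim\mathcal T\le n$.

On the other hand, let $B$ be a symmetric matrix annihilated by $\mathcal T$. By \eqref{eigen}, $\tr B+2\nu-2\nu'=0$ for all eigenvalues $\nu,\nu'$ of $B$, which forces $B=0$. Hence $\dim\mathcal T\ge n(n+1)/2>n$, a contradiction.

Choose such $P,P'$, and fix a cutoff $\chi_0$ equal to $1$ on a smaller ball around $0$. On test functions supported in that ball, $f\mapsto Tf(0)$ is unbounded in the supremum norm. Indeed, otherwise it would be a finite measure, and for $f_\eps(x)=f(x/\eps)$ the limit of $Tf_\eps(0)$ as $\eps\to0$ would be a fixed multiple of $f(0)$. But this limit is $(2\pi)^{-n}\int t(0,\zeta)\hat f(\zeta)\,d\zeta$, and $t(0,\cdot)$ is not constant.

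So there are real $f$ with $|f|\le1$ and $Tf(0)$ arbitrarily large. For $\chi=\chi_0\sqrt{2\pm f}$ we have
\[
\tfrac12\alpha_y(0,\xi')[e']=T(\chi^2)(0)=2T(\chi_0^2)(0)\pm Tf(0).
\]
The $O$-term in Lemma \ref{meanfield} and the limit of $\|u_\lambda\|$ are bounded independently of $f$. Lemma \ref{symbol}(1) completes the proof.
\end{proof}

\subsection{Orders $s>1$: a global argument}
For $s>1$ the error terms in Lemma \ref{meanfield} tend to zero. Combining it with Lemma \ref{symbol}(1), we see that for $y=A^{-1}P^*(\chi^2)$ every number
\begin{equation}\label{limits}
-\frac{\beta_y(x,\xi')[e']}{2\beta(x,\xi')[e']}\,\Big(\int\chi^2\beta(\cdot,\xi)[e]\Big)^{-1},\qquad x\in M,
\end{equation}
is a limit of quotients $S(u,v)/(\|u\|^2\|v\|^2)$. We therefore study the sign of $\beta_y$. Put
\[
D=\det\beta,\qquad \varrho(x)=\int_{\R^n}e^{-D(x,\xi)}d\xi,\qquad\kappa=1-\frac{n+2}{2s}.
\]
Under a change of coordinates with Jacobian matrix $G$, the symbol $\beta$ becomes
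\begin{equation}\label{change}
\beta^G(\xi)=|\det G|\;G^T\beta(G^{-T}\xi)\,G .
\end{equation}
Since $D$ is homogeneous of degree $2sn$, this multiplies $\varrho$ by $|\det G|^\kappa$. Thus $\varrho$ is a smooth positive density of weight $\kappa$ on $M$. If $\kappa=0$ it is a function, and we let $x_0$ be one of its critical points. If $\kappa\ne0$ we let $x_0$ be any point of $M$.

\begin{lemma}\label{trace}
For every vector field $y$, in any chart,
\begin{equation}\label{traceid}
\int_{\R^n}\tr(\beta^{-1}\beta_y)\,De^{-D}d\xi=-\big(y\cdot\partial\varrho+\kappa\varrho\,\partial_iy^i\big).
\end{equation}
If $\beta_y\ge0$ everywhere, or $\beta_y\le0$ everywhere, then $\beta_y(x_0,\cdot)=0$.
\end{lemma}

\begin{proof}
With $B=\partial y$, formula \eqref{alphau} gives
\[
D\tr(\beta^{-1}\beta_y)=y\cdot\partial_xD-(B^T\xi)\cdot\partial_\xi D+(n+2)(\tr B)D .
\]
Multiply by $e^{-D}$ and integrate. Integration by parts shows that $\int(B^T\xi)\cdot\partial_\xi D\,e^{-D}d\xi=\varrho\tr B$. The case $B=I$ of this identity gives $\int De^{-D}d\xi=\varrho/(2s)$, and \eqref{traceid} follows.

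Suppose that $\beta_y$ has one sign. Then $\beta_y(x,\cdot)=0$ at every point where the right side of \eqref{traceid} vanishes. If $\kappa=0$, this happens at $x_0$. If $\kappa\ne0$, the right side equals $-\kappa\varrho^{1-1/\kappa}\partial_i(\varrho^{1/\kappa}y^i)$. The density $\partial_i(\varrho^{1/\kappa}y^i)$ then has one sign and has integral zero over $M$, so it vanishes identically.
\end{proof}

For the rest of this subsection we center the chart at $x_0$. By Lemma \ref{rankone} we can fix $\xi$ and $e$ so that $\tau\neq0$ at $x_0=0$. By \eqref{t}, the principal symbol $t_0(0,\cdot)$ of $T_0=PA^{-1}P^*$ is then nonnegative and not identically zero.

\begin{proposition}\label{high}
If $s>1$, then $K$ has both signs.
\end{proposition}

\begin{proof}
By \eqref{wkb} there is a real test function $f$ with $T_0f(0)\neq0$. If $\chi_0=1$ on the support of $f$, then $4f=(f+\chi_0)^2-(f-\chi_0)^2$. Hence $T_0(\chi^2)(0)\ne0$ for some $\chi$. For the corresponding field $y$ this says that $Py(0)\neq0$, so $\beta_y(x_0,\cdot)\ne0$. By Lemma \ref{trace}, the numbers \eqref{limits} have both signs.
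\end{proof}

\begin{proposition}\label{unbounded}
If $1<s\le n/2+1$, then $K$ is unbounded above and below.
\end{proposition}

\begin{proof}
Let $\chi_\eps=\eps^{-n/2}\chi(x/\eps)$ with $\int\chi^2=1$, and let $y_\eps=A^{-1}P^*(\chi_\eps^2)$. The integral in \eqref{limits} has a positive limit as $\eps\to0$. The momenta $P^*(\chi_\eps^2)$ converge to $P^*\delta_0$. This is a distribution of order exactly one supported at a point, so it does not belong to $H^{-s}$. Therefore
\[
\int\chi_\eps^2\,Py_\eps\,dx=\big(P^*(\chi^2_\eps),A^{-1}P^*(\chi_\eps^2)\big)\longrightarrow\infty .
\]
Thus $Py_\eps$ takes arbitrarily large values near $0$, and \eqref{limits} gives $\inf K=-\infty$.

Suppose now that $K$ is bounded above. By \eqref{limits} there is a constant $C$ with
\begin{equation}\label{onesided}
\beta_{y_\eps}\ge-C\beta\qquad\text{for all small }\eps .
\end{equation}

\smallskip\noindent\emph{Case $s=n/2+1$.}
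Here $\kappa=0$. As $y$ ranges over all vector fields, the functions $\beta_y(x_0,\cdot)$ form a finite-dimensional space. By \eqref{traceid} and the choice of $x_0$, no nonzero element of this space is nonnegative. So its closed convex subset $\{\phi\ge-C\beta\}$ contains no ray and is bounded. Hence $T_0(\chi^2_\eps)(0)=Py_\eps(0)$ is bounded. But $T_0$ has order $-n$, so
\[
T_0(\chi_\eps^2)(0)=(2\pi)^{-n}\log(1/\eps)\int_{|\zeta|=1}t_0(0,\zeta)\,d\zeta+O(1)\longrightarrow\infty,
\]
a contradiction.

\smallskip\noindent\emph{Case $1<s<n/2+1$.}
Put $\ell=n+2-2s\in(0,n)$, and freeze $\alpha,\beta,\tau,\tau'$ at $x=0$. Let $B(x)$ be the inverse Fourier transform of the matrix $\alpha(\zeta)^{-1}(\tau\zeta)\,\zeta^T$. It is real, smooth for $x\neq0$, homogeneous of degree $-\ell$, and satisfies $\partial_kB^i_j=\partial_jB^i_k$. By \eqref{t} and \eqref{kernel}, the kernel of $P'A^{-1}P^*$ satisfies
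\[
k(x,0)=\tau'(B(x))+o(|x|^{-\ell}).
\]
For $x\ne0$ we have $k(x,0)=\lim_{\eps\to0}P'y_\eps(x)$, which is bounded below by \eqref{onesided}. By homogeneity $\tau'(B(x))\ge0$. Since $\xi'$ and $e'$ are arbitrary,
\begin{equation}\label{expanding}
B(x)\star\beta\ge0\qquad\text{for all }x\neq0 .
\end{equation}
Apply \eqref{traceid} at the origin to a field that vanishes there and has derivative $B(x)$. Since $\kappa<0$, we get $\tr B(x)\ge0$, with equality only if $B(x)\star\beta=0$. The function $\tau(B(x))$ has Fourier transform $t_0(0,\cdot)\not\equiv0$. Therefore $\tr B\ge0$ and $\tr B\not\equiv0$.

For a vector $z\ne0$ define
\[
V_\beta(z)=\frac1{|z|}\int_{\{\eta\,:\,\eta(z)=0\}}\exp\big(-\beta(\eta)[z]\big)\,d\eta .
\]
This function is smooth, positive and homogeneous of degree $-(s+n-1)/s$. With the notation \eqref{change}, a change of variables gives
\[
V_{\beta^G}(z)=|\det G|^{1-(n-1)/(2s)}\,V_\beta(Gz).
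\]
Take $G=\exp(\sigma B(x))$ and differentiate at $\sigma=0$. The derivative of $\beta^G$ is $B(x)\star\beta$, so the derivative of the left side is nonpositive by \eqref{expanding}. For $N=V_\beta^{-s/(s+n-1)}$, which is homogeneous of degree one, this means that
\begin{equation}\label{gauge}
\frac{dN_z(B(x)z)}{N(z)}\ge\frac{2s-n+1}{2(s+n-1)}\tr B(x)=\frac{3-\ell}{3n-\ell}\tr B(x).
\end{equation}

Consider the field $Y(x)=N(x)^{\ell-n}B(x)x$. It is homogeneous of degree $1-n$, so its flux through the sphere $|x|=R$ does not depend on $R$. Hence $\int_{1<|x|<2}\diver Y\,dx=0$. The symmetry of $\partial B$ and Euler's identity give $\diver(B(x)x)=(1-\ell)\tr B$. Using \eqref{gauge} with $z=x$, we find
\[
\diver Y\le N^{\ell-n}\Big(1-\ell-\frac{(n-\ell)(3-\ell)}{3n-\ell}\Big)\tr B
=-\frac{2\ell(n-1)}{3n-\ell}\,N^{\ell-n}\tr B .
\]
The right side has a negative integral over the annulus, a contradiction.
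\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{The $a$-$b$-$c$ metrics on an arbitrary manifold}
The form \eqref{abc} is nondegenerate exactly when $a>0$, or when $b,c>0$ and $H^1(M,\R)=0$.

\begin{theorem}\label{abcthm}
On a closed Riemannian manifold $(M,g)$ of dimension $n\ge2$, the sectional curvature of every nondegenerate metric \eqref{abc} takes all real values.
\end{theorem}

\begin{proof}
If $b=c=0$ or $b,c>0$, then \eqref{abc} is a Sobolev metric of order $0$ or $1$, and Theorem \ref{main} applies. So let $a>0$ and let exactly one of $b,c$ vanish. Identify vector fields and momenta with one-forms by means of $g$. With $\Delta=d\delta+\delta d$ we have
\[
aA^{-1}=\begin{cases}1-b\,d(a+b\Delta)^{-1}\delta&\text{if }c=0,\\
1-c\,\delta(a+c\Delta)^{-1}d&\text{if }b=0.\end{cases}
\]
These operators have order zero. Their principal symbols are $1-\Pi$ and $\Pi$ respectively, where $\Pi(\zeta)$ is the orthogonal projection onto $\zeta$. Since $A$ is local, for fields with disjoint supports \eqref{arnold} reduces to
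\begin{equation}\label{disjoint}
S(u,v)=-(\Lie_uAu,A^{-1}\Lie_vAv).
\end{equation}

Choose $f\in C_c^\infty(\R^n)$ with $\int(\partial_1f)^2\ne\int(\partial_2f)^2$. In normal coordinates set
\begin{align*}
U&=(-\partial_2f,\partial_1f,0,\dots,0),& u_\eps&=(\det g)^{-1/2}\,U(x/\eps)&&\text{if }c=0,\\
U&=\nabla f,&u_\eps&=\eps\operatorname{grad}_g\big(f(x/\eps)\big)&&\text{if }b=0 .
\end{align*}
The first field is divergence free and the second is a gradient. So in both cases $Au_\eps=au_\eps^\flat$ and $\|u_\eps\|^2=O(\eps^n)$. By \eqref{Lie}, the rescaled momentum $\eps(\Lie_{u_\eps}Au_\eps)(\eps x)$ converges in $C_c^\infty$ to $aF$, where
\[
F_i=\partial_j(U^iU^j)+\tfrac12\partial_i|U|^2 .
\]
Define $v_\eps$ in the same way from $f(\cdot-z)$, with $|z|$ so large that the supports are disjoint. Under the rescaling, $A^{-1}$ converges to the Fourier multiplier given by its principal symbol at $0$. The identity operator contributes nothing to \eqref{disjoint}, and $\Pi$ acts by $F\mapsto\nabla G*\diver F$, where $G$ is the fundamental solution of $\sum\partial_i^2$. Therefore
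\[
\eps^{2-n}S(u_\eps,v_\eps)\to\pm aH(z),\qquad
H(z)=\iint\diver F(x)\,G(x-y-z)\,\diver F(y)\,dx\,dy,
\]
with a sign that depends only on which of $b,c$ vanishes.

Let $\Theta(\zeta)=\int(U\cdot\zeta)^2dx$. Integrating by parts, and using that $G$ is harmonic away from $0$, we get
\[
H(z)=\Theta(\partial)^2G(z)+O(|z|^{-n-3})\qquad\text{as }|z|\to\infty .
\]
By the choice of $f$, the irreducible real polynomial $|\zeta|^2$ does not divide $\Theta(\zeta)^2$. So $\Theta(\partial)^2G$ is not supported at the origin. Away from the origin it is thus a nonzero harmonic function, homogeneous of degree $-n-2$. Its restriction to the unit sphere is a spherical harmonic of degree four, which has mean zero and hence both signs. It follows that $H$ has both signs. Where $H(z)\neq0$, the curvature $|K(u_\eps,v_\eps)|$ is at least a positive multiple of $\eps^{-n-2}$, and the theorem follows.
\end{proof}

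\begin{remark}
The paper \cite{KLMP} also treats $a=0$ and $b,c>0$ on the flat torus, where \eqref{abc} is a metric on $\Diff(\mathbb T^n)/\mathbb T^n$. Add to $A$ the projection onto the constant fields and use O'Neill's formula as in Section \ref{half}. This shows that \eqref{S} gives the curvature of the quotient if $A^{-1}$ is read as the Green operator. The expression is unchanged when constant fields are added to $u$ or $v$. The proof of Proposition \ref{one} then applies without change, so this curvature also takes all real values.
\end{remark}

\end{document}
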